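# Finite-Temperature CFT Correlators of Arbitrary Spin in Any Dimension from Matrix Recurrence Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the momentum-space retarded two-point function of thermal conformal field theory on $\mathbb R\times\mathbb H^{d-1}$ at $T=1/2\pi$. The result holds for every $d\ge2$, every irreducible Lorentz representation and all polarizations, and it includes the normalization. Three ladder operators of $\mathfrak{so}(2,d)$ give matrix recurrence relations in the left and right momenta, and we classify all their solutions with the analyticity and growth required by causality. The correlator is a constant matrix placed between two ratios of gamma functions of the boost generator. From it we obtain the Wightman function and, for generic scaling dimension, all poles and pole-skipping points.

## 1. Introduction and summary

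Linear response at finite temperature is described by retarded functions in momentum space, and few of these are known exactly. Conformal field theory (CFT) on $\mathbb R\times\mathbb H^{d-1}$ at $T=1/2\pi$, in units of the curvature radius, is a case in which symmetry fixes them. For $d=2$ this is the thermal CFT associated with the BTZ black hole. For $d\geq3$, however, the polarizations of a spinning operator mix, and the correlator is a matrix whose size grows with the spin.

Ohya [1] observed that the scalar correlator in $d=2$ obeys recurrence relations in complex momenta, and later extended this to scalars in $d\ge3$ [2]. Such relations leave a periodic factor undetermined, and in [1] the retarded solution is selected heuristically. Spinning operators in $d=2$ are well understood [3]. In $d\ge3$, Haehl, Reeves and Rozali treated the energy density [4], and Ahn et al. treated two channels of a vector [5]. The closest work we know is that of Gao and Liu [6]. They reduced the component $\mathcal O_{\tau\cdots\tau}$ of a symmetric spin-$J$ tensor to a two-dimensional integral and found its pole-skipping points.

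In this paper we determine the whole matrix for every representation, including spinors and mixed-symmetry tensors. Let $\Delta$ be the scaling dimension and $S$ the boost generator acting on the indices of the operator. Put

$$\nu=\Delta-\tfrac d2,\qquad h_{L}=\tfrac12(1+\nu- S),\qquad h_{R}=\tfrac12(1+\nu+ S),\qquad k_{L}=\tfrac12(\omega- k),\qquad k_{R}=\tfrac12(\omega+ k).\tag{1.1}$$

We show that

$$G^R(\omega,k)=e^{i\pi\epsilon}\pi^{d/2}\,\frac{\Gamma(\epsilon-\nu)}{\Gamma(\Delta+\ell)}\;\frac{\Gamma(h_R-ik_R)}{\Gamma(1-h_L-ik_L)}\;\Lambda\;\frac{\Gamma(h_L-ik_L)}{\Gamma(1-h_R-ik_R)}.\tag{1.2}$$

The numbers $\ell,\epsilon$ are read off from the representation, and $\Lambda$ is the momentum-independent matrix (2.3). We also prove that the recurrence relations and causality determine $G^R$ up to a constant, except in a finite list of cases where there is exactly one more solution.

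The matrix $\Lambda$ is not new. It is the zero-temperature correlator in the rest frame, known from harmonic analysis on the conformal group [7], although our derivation does not assume this. What is new is the thermal formula (1.2), the matrix recurrence relations with their classification, and the consequences for the full polarization matrix.

Section 2 defines $G^R$ and establishes its analyticity. Section 3 constructs the ladder operators, and section 4 solves the recurrence relations. Section 5 gives every matrix element for symmetric tensors, compares with earlier results, and describes the singularities.

## 2. $\mathbb R\times\mathbb H^{d-1}$: The Rindler wedge in the $SO(1,1)\times SO(1,1)$ diagonal basis

We use the metric

$$ds^2=-d\tau^2+d\theta^2+e^{-2\theta}dy^2,\qquad y\in\mathbb R^{d-2}.$$

Set $v=x^1+x^0=e^{\theta+\tau}$, $u=x^1-x^0=e^{\theta-\tau}$ and $x^\alpha=y^\alpha$. Then $e^{2\theta}ds^2=du\,dv+dy^2$ is the flat metric on the wedge $u,v>0$. There the Minkowski vacuum is thermal with respect to $\tau$ at $T=1/2\pi$ [8]. Indices run over $a,b=1,\dots,d-1$ and $\alpha,\beta=2,\dots,d-1$, and repeated indices are summed.

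We need four ingredients.

**1. Spin.** The primary $\mathcal O$ takes values in an irreducible finite-dimensional representation $V$ of $\mathrm{Spin}(1,d-1)$. Its highest weight $(\rho_1,\dots,\rho_{\lfloor d/2\rfloor})$ has integer or half-integer entries. The rotation matrices $\Sigma_{ab}$ are anti-hermitian, the boosts $S_a=\Sigma_{0a}$ are hermitian, and

$$[S_a,S_b]=\Sigma_{ab},\qquad[\Sigma_{ab},S_c]=\delta_{bc}S_a-\delta_{ac}S_b,\qquad S:=S_1.\tag{2.1}$$

Let $\ell=|\rho_1|$. Let $\epsilon=|\rho_{d/2}|$ for even $d$, and $\epsilon=\ell-\lfloor\ell\rfloor$ for odd $d$. With $r=\lfloor\frac{d-1}2\rfloor$, put $\rho'_n=\rho_{n+1}$ for $n<r$ and $\rho'_r=\epsilon$.

We use two standard facts from the Gelfand–Tsetlin construction [9]. First, $V$ is the multiplicity-free sum of the $\mathfrak{so}(d-1)$ representations $V_j$, $j=(j_1,\dots,j_r)$, with

$$\rho_n'\le|j_n|\le\rho_n,\qquad j_n-\rho_n\in\mathbb Z.\tag{2.2}$$

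Only $j_r$ can be negative, and only for odd $d$, when both signs occur. Second, the boosts have a nonzero block between two different $V_j$ exactly when the labels differ by one unit in one entry.

We define $\Lambda$ to act on $V_j$ as the number

$$\lambda_j=\prod_{n=1}^r(\Delta+\rho_n'-n)_{|j_n|-\rho'_n}\,(\Delta-d-\rho_n+n+1)_{\rho_n-|j_n|},\tag{2.3}$$

where $(x)_n$ is the rising factorial. Each $\lambda_j$ is monic of degree $\ell-\epsilon$ in $\nu$. The $\lambda_j$ have no common zero, since the zeros lie at $\nu<0$ when all $j_n=\rho_n$ and at $\nu>0$ when all $j_n=\rho_n'$.

**2. Sources.** A source coupled to $\mathcal O^\dagger$ also takes values in $V$. It transforms like $\mathcal O$ with the replacements

$$\Delta\to d-\Delta,\qquad S_a\to-S_a,\qquad\text{and hence}\qquad h_{L,R}\to1-h_{L,R}.\tag{2.4}$$

A tilde denotes this replacement.

**3. Retarded kernel.** For a future timelike vector $x$ with rapidity $\chi$ in the direction $\hat n$, let $Q(x)=(-x^2)^\ell e^{2\chi\hat n^aS_a}$. This is a homogeneous polynomial of degree $2\ell$. Indeed, it equals $x^0+2x^aS_a$ for spinors and $-x^2+2x^0x^aS_a+2(x^aS_a)^2$ for forms, and every $V$ is the highest component of a tensor product of these. The unit-normalized conformal two-point function is

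$$\langle\mathcal O(x)\mathcal O^\dagger(0)\rangle=i^{2\ell}\,Q(x)\,(x^2)^{-\Delta-\ell},\qquad x^0\to x^0-i0 .$$

The difference of its two boundary values is the graded commutator, so

$$R(x):=i\Theta(x^0)\langle[\mathcal O(x),\mathcal O^\dagger(0)\}\rangle=2i^{2\ell}\sin\pi(\Delta+\ell)\;Q(x)\,\Theta(x^0)(-x^2)_+^{-\Delta-\ell}.\tag{2.5}$$

For $\operatorname{Re}\Delta\ll0$ this is a $C^1$ function. Elsewhere we define it by continuation in $\Delta$, using a theorem of Riesz [10]. The distribution

$$I_\kappa(x)=\frac{2\cdot4^{\kappa}\,\Theta(x^0)(-x^2)_+^{-\kappa-d/2}}{\pi^{d/2-1}\Gamma(-\kappa)\Gamma(1-\kappa-\frac d2)}$$

is entire in $\kappa$, and $\int e^{-z_\mu x^\mu}I_\kappa\,d^dx=(z_0^2-z_az_a)^\kappa$ for $z_0>|\vec z|$. In particular, the wave operator maps $I_\kappa$ to $I_{\kappa+1}$. In this notation

$$R=i^{2\ell}\,4^{-\kappa}\pi^{d/2}\frac{\Gamma(-\kappa)}{\Gamma(\Delta+\ell)}\,Q\,I_\kappa,\qquad\kappa=\nu+\ell.\tag{2.6}$$

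Thus $R$ has at most simple poles, at $\kappa\in\mathbb Z_{\ge0}$, and the residues are contact terms. At a pole we define the retarded function as the constant term in the Laurent expansion of the kernel on $\mathbb R\times\mathbb H^{d-1}$. This is minimal subtraction. It preserves causality, the isometries and the values at separated points.

Away from its poles, $R$ satisfies the conformal Ward identities. For $\operatorname{Re}\Delta\ll0$ this holds because the identities are of first order, and $R$ is a $C^1$ function proportional to the Wightman function inside the future cone and zero outside. It extends to other $\Delta$ by continuation.

**4. Plane waves.** A field $\phi$ in the orthonormal frame of $\mathbb R\times\mathbb H^{d-1}$ corresponds to the flat-space field $e^{-\Delta\theta}e^{\tau S}\phi$. We use the waves

$$\phi=e^{-i\omega\tau+ik\theta+(d-2)\theta/2}\,w,\qquad w\in V.$$

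Together with their images under isometries, these are the kernels of the Helgason–Fourier transform for vector bundles [11]. An invariant kernel is therefore determined by its action on them. Writing $p=-ik_L$ and $q=-ik_R$, the flat-space forms of the response and source waves are $\Phi w$ and $\tilde\Phi w$, where

$$\Phi(p,q)=v^{\,p-h_L}u^{-q-h_R},\qquad\tilde\Phi(p,q)=v^{\,p-1+h_L}u^{-q-1+h_R}.\tag{2.7}$$

We now extend $\tilde\Phi$ by zero outside the wedge and define $G^R\in\operatorname{End}V$ by

$$R*\tilde\Phi(p,q)=\Phi(p,q)\,G^R(p,q)\qquad\text{in the wedge}.\tag{2.8}$$

The convolution must have this form, because boosts, dilatations and translations in $y$ act transitively on the wedge.

Call a function of $(p,q)$ *admissible* if it is holomorphic and polynomially bounded in some region $\operatorname{Re}p,\operatorname{Re}q>c$.

**Lemma.** *Away from the poles of $R$, the convolution (2.8) converges for large $\operatorname{Re}p,\operatorname{Re}q$, and $G^R$ is admissible.*

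*Proof.* By (2.6), $R$ is a finite sum of derivatives of continuous functions of polynomial growth supported in the future cone. Move the derivatives onto $\tilde\Phi$ and evaluate at $u=v=1$, $y=0$. The integration region is

$$0\le v'\le1,\qquad u'\ge1,\qquad y'^2\le(u'-1)(1-v').$$

In this region $|v'^{\,p}u'^{-q}|\le v'^{\,c}u'^{-c}$, and derivatives bring down only polynomials in $p,q$. For large $c$ the integral therefore converges absolutely, with no boundary terms, and is polynomially bounded. $\square$

The estimate is locally uniform in $\Delta$, so $G^R$ is meromorphic in $\Delta$. It also survives multiplication of the source by polynomials. Integrating the Ward identities by parts then gives

$$X(R*\tilde\Phi)=R*(\tilde X\tilde\Phi)\tag{2.9}$$

for any product $X$ of conformal generators, once $c$ is large enough.

## 3. Lie algebra $\mathfrak{so}(2,d)$ in the $SO(1,1)\times SO(1,1)$ diagonal basis

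The generators act on $V$-valued fields as

$$P_\mu=\partial_\mu,\qquad D=x\cdot\partial+\Delta,\qquad M_{\mu\sigma}=x_\mu\partial_\sigma-x_\sigma\partial_\mu+\Sigma_{\mu\sigma},\qquad K_\mu=2x_\mu D-x^2\partial_\mu+2x^\sigma\Sigma_{\mu\sigma}.$$

The waves (2.7) diagonalize $M_{01}$ and $D$. The two null translations are ladder operators:

$$P_v\Phi(p,q)=\Phi(p-1,q)\,(p-h_L),\qquad-P_u\Phi(p,q)=\Phi(p,q+1)\,(q+h_R).\tag{3.1}$$

They do not mix polarizations, so for $d\ge3$ another ladder operator is needed. Introduce

$$E_\alpha^+=2\Sigma_{v\alpha}=\Sigma_{1\alpha}+S_\alpha,\qquad E_\alpha^-=2\Sigma_{u\alpha}=\Sigma_{1\alpha}-S_\alpha .$$

By (2.1), $F(S)E^\pm_\alpha=E_\alpha^\pm F(S\pm1)$ for any function $F$. On fields independent of $y$,

$$K_\alpha=2y_\alpha D+2y_\beta\Sigma_{\alpha\beta}-uE^-_\alpha-vE^+_\alpha,\qquad2M_{u\alpha}=-2y_\alpha\partial_u+E_\alpha^-,\qquad M_{\alpha\beta}=\Sigma_{\alpha\beta}.$$

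The first two operators create dependence on $y$. In the spirit of Mickelsson's step operators [12], we cancel it by forming

$$Z_\alpha=K_\alpha P_u+2M_{u\alpha}(D-1)+2M_{u\beta}M_{\alpha\beta}.\tag{3.2}$$

Since $D\partial_u=\partial_u(D-1)$, the terms linear in $y$ drop out. On fields independent of $y$ we are left with

$$Z_\alpha=E_\alpha^-(v\partial_v+\Delta-1)-E_\alpha^+\,v\partial_u+E^-_\beta\Sigma_{\alpha\beta}.$$

Now $E^-_\alpha\Phi(p,q)=\Phi(p+\frac12,q+\frac12)E^-_\alpha$ and $\frac vuE^+_\alpha\Phi(p,q)=\Phi(p+\frac12,q+\frac12)E^+_\alpha$. Hence the third ladder equation is

$$Z_\alpha\Phi(p,q)=\Phi(p+\tfrac12,q+\tfrac12)\,Y_\alpha.\tag{3.3}$$

Here $Y_\alpha$ and its counterpart for sources are

$$\begin{aligned}Y_\alpha&=E^-_\alpha(p+\Delta-1-h_L)+E^+_\alpha(q+h_R)+E^-_\beta\Sigma_{\alpha\beta},\\ \tilde Y_\alpha&=E^+_\alpha(p+d-\Delta-2+h_L)+E^-_\alpha(q+1-h_R)+E^+_\beta\Sigma_{\alpha\beta}.\end{aligned}\tag{3.4}$$

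## 4. Recurrence relations for finite-temperature CFT$_d$ two-point functions

Inserting (3.1) and (3.3) into (2.9), we find that $G=G^R$ satisfies

$$(p-h_L)\,G(p,q)=G(p-1,q)\,(p-1+h_L),\tag{4.1a}$$

$$(q+h_R)\,G(p,q)=G(p,q+1)\,(q+1-h_R),\tag{4.1b}$$

$$Y_\alpha\,G(p,q)=G(p+\tfrac12,q+\tfrac12)\,\tilde Y_\alpha.\tag{4.1c}$$

For $d=2$ the third relation is absent, and for a scalar the first two are those of [1]. We now find all admissible solutions, for any complex $\Delta$.

**Momentum dependence.** Define

$$A=\frac{\Gamma(q+h_R)}{\Gamma(p+1-h_L)},\qquad B=\frac{\Gamma(p+h_L)}{\Gamma(q+1-h_R)}.\tag{4.2}$$

Both are holomorphic and invertible for large $\operatorname{Re}p,\operatorname{Re}q$, so we may write $G=A\,C\,B$. Relations (4.1a) and (4.1b) say precisely that $C(p,q)$ has period 1 in each variable. Thus $C$ extends to an entire function.

In an eigenbasis of $S$, each entry of $C$ is an entry of $G$ multiplied by one ratio of gamma functions in $p$ and one in $q$. By Stirling's formula it is polynomially bounded in a period strip. Its Fourier coefficients can be computed at any value of $\operatorname{Im}p$ and $\operatorname{Im}q$. Sending these to $\pm\infty$ shows that all coefficients vanish except the constant one. So $C$ is a constant matrix. Conversely, $ACB$ is admissible for every constant $C$.

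**Polarization dependence.** Let $d\ge3$, and let $A',B'$ be the matrices (4.2) at $(p+\frac12,q+\frac12)$. Then $A'$ is $A$ with $S\to S+1$, and $B'$ is $B$ with $S\to S-1$. Therefore

$$A'^{-1}E_\alpha^-A=E_\alpha^-,\qquad A'^{-1}E_\alpha^+A=E_\alpha^+\frac{p+1-h_L}{q+h_R},$$

$$B'E_\alpha^+B^{-1}=E_\alpha^+,\qquad B'E_\alpha^-B^{-1}=E_\alpha^-\frac{p+h_L}{q+1-h_R}.$$

When these are applied to (3.4), the variable $q$ cancels:

$$\begin{aligned}A'^{-1}Y_\alpha A&=E^-_\alpha(p+\Delta-1-h_L)+E^+_\alpha(p+1-h_L)+E^-_\beta\Sigma_{\alpha\beta}=W_\alpha-\nu S_\alpha-T_\alpha,\\ B'\tilde Y_\alpha B^{-1}&=E^+_\alpha(p+d-\Delta-2+h_L)+E^-_\alpha(p+h_L)+E^+_\beta\Sigma_{\alpha\beta}=W_\alpha-\nu S_\alpha+T_\alpha.\end{aligned}$$

In the last step we used $\Sigma_{1\alpha}S=-S\Sigma_{\alpha1}-S_\alpha$ and set

$$W_\alpha=(2p+\tfrac d2-1)\Sigma_{1\alpha}+\Sigma_{1\beta}\Sigma_{\alpha\beta},\qquad T_a=S_b\Sigma_{ab}+(\tfrac d2-1)S_a=\tfrac12[\Omega,S_a].$$

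Here $\Omega=-\frac12\Sigma_{ab}\Sigma_{ab}$ is the Casimir of $\mathfrak{so}(d-1)$, equal to $\sum_nj_n(j_n+d-1-2n)$ on $V_j$.

Relation (4.1c) is now linear in $p$. The coefficient of $p$ gives $[\Sigma_{1\alpha},C]=0$. The $\Sigma_{1\alpha}$ generate $\mathfrak{so}(d-1)$, so $C$ acts on each $V_j$ as a number $C_j$ and commutes with $W_\alpha$. What remains is

$$\big(\nu S_a+\tfrac12[\Omega,S_a]\big)\,C=C\,\big(\nu S_a-\tfrac12[\Omega,S_a]\big),\tag{4.3}$$

first for transverse $a$ and then, by rotation, for all $a$. This is a spectrum-generating relation of the kind used in [13]. Taking its nonzero blocks, we see that it is equivalent to

$$(\nu+c)\,C_j=(\nu-c)\,C_{j+e_n},\qquad c=j_n+\tfrac d2-n,\tag{4.4}$$

whenever $j$ and $j+e_n$ both occur in $V$. Direct substitution shows that $C_j=\lambda_j$ is a solution.

The labels $j$ fill a product of intervals, and the coefficients in direction $n$ depend only on $j_n$. The solution space is therefore the tensor product of the solution spaces of $r$ one-dimensional chains.

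If every $c$ in a chain is positive, then either all $\nu+c$ or all $\nu-c$ are nonzero, and the chain has one solution up to scale. The only other chain is $n=r$ for odd $d$, where $c=-\rho_r+\frac12,\dots,\rho_r-\frac12$. It too has one solution unless $\nu$ is among these values. In that case there are three possibilities.

- If $\nu<0$, then $C_j=0$ for $|j_r|>|\nu|$, and the middle part carries one solution.
- If $\nu>0$, then $C_j=0$ for $|j_r|<\nu$, and each of the two outer parts carries one solution.
- If $\nu=0$, the equation joining $j_r=\pm\frac12$ is empty, and each half carries one solution.

We have proved the following.

**Theorem 1.** *The admissible solutions of (4.1) are the constant multiples of $A\Lambda B$, unless $d$ is odd, $\nu\ge0$ and $\rho_r-\frac12-\nu\in\mathbb Z_{\ge0}$. In that case they form a two-dimensional space, with a second solution obtained by $\lambda_j\to\operatorname{sgn}(j_r)\lambda_j$.*

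The second solution is odd under parity. For a conserved vector current in $d=3$ it is the Chern–Simons contact term.

**Normalization.** Take $\Delta$ generic with $\operatorname{Re}\Delta\ll0$. By Theorem 1, $G^R=ACB$ with $C$ a multiple of $\Lambda$.

Let $X_\pm=x^0\pm x^1$, and consider the block of $R$ between the eigenvalues $m$ and $m'$ of $S$. Write $h_{L,R}$ and $h'_{L,R}$ for the corresponding weights. Covariance under boosts and dilatations gives

$$\frac12\int R_{mm'}\,d^{d-2}y=\hat C_{mm'}\frac{X_+^{\eta_L-1}X_-^{\eta_R-1}}{\Gamma(\eta_L)\Gamma(\eta_R)},\qquad\eta_{L,R}=1-h_{L,R}-h'_{L,R},\tag{4.5}$$

for $X_\pm>0$, with $\hat C$ constant. At $u=v=1$ the convolution (2.8) is $\hat C_{mm'}$ times two beta integrals:

$$\int_0^1\frac{X_+^{\eta_L-1}}{\Gamma(\eta_L)}(1-X_+)^{p-1+h_L'}dX_+=\frac{\Gamma(p+h'_L)}{\Gamma(p+1-h_L)},$$

$$\int_0^\infty\frac{X_-^{\eta_R-1}}{\Gamma(\eta_R)}(1+X_-)^{-q-1+h_R'}dX_-=\frac{\Gamma(q+h_R)}{\Gamma(q+1-h'_R)}.$$

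Hence $\hat C=C$. Since $\eta_L+\eta_R=-2\nu$, equation (4.5) also gives $\int e^{-x^0}R\,d^dx=4^{-\nu}C$. Evaluating the same integral with (2.6), we obtain

$$C=e^{-i\pi\ell}\pi^{d/2}\frac{\Gamma(-\kappa)}{\Gamma(\Delta+\ell)}\,\mathcal P(\kappa),\qquad\mathcal P(\kappa)=4^{-\ell}\,Q(\partial_z)(z_0^2-z_az_a)^\kappa\Big|_{z=(1,\vec0)}.\tag{4.6}$$

The matrix $\mathcal P$ is a polynomial in $\kappa$ with leading term $\kappa^{2\ell}\mathbf 1$. It is proportional to $\Lambda$, whose eigenvalues have no common zero. Thus $\mathcal P=g(\kappa)\Lambda$, where $g$ is a monic polynomial of degree $\ell+\epsilon$.

To find the zeros of $g$, let $\kappa\in\{0,1,\dots,\ell+\epsilon-1\}$. Then $Q(\partial_z)(z_0^2-z_az_a)^\kappa$ is a Lorentz-covariant homogeneous polynomial of degree $t=2\kappa-2\ell\le2\epsilon-2$. We claim that it vanishes.

- If $\epsilon\le\frac12$, its degree is negative.
- If $\epsilon\ge1$, then $d$ is even, and the source representation $\tilde V$ has the last entry of its highest weight reversed. A nonzero polynomial would make $V$ a component of $\tilde V\otimes\mathrm{Sym}^t\mathbb C^d$. The difference of highest weights, $(0,\dots,0,\pm2\epsilon)$, would then be a weight of $\mathrm{Sym}^t\mathbb C^d$. This requires $t\ge2\epsilon$.

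So $g=\kappa(\kappa-1)\cdots(\kappa-\ell-\epsilon+1)$ and $\Gamma(-\kappa)g=(-1)^{\ell+\epsilon}\Gamma(\epsilon-\nu)$. The same vanishing shows that $R$ has no pole at these values of $\kappa$. Continuing in $\Delta$, we arrive at the main result.

**Theorem 2.** *For every $d\ge2$ and every $V$, the retarded function is given by (1.2) when $\nu-\epsilon\notin\mathbb Z_{\ge0}$. When $\nu-\epsilon\in\mathbb Z_{\ge0}$, the minimally subtracted retarded function is the constant term in the Laurent expansion of (1.2) in $\Delta$.*

## 5. Explicit forms and analytic structure

**Symmetric tensors.** For spin $J$ in $d\ge3$ we have $\ell=J$, $\epsilon=0$ and $\lambda_j=(\Delta-1)_{|j|}(\Delta-d-J+2)_{J-|j|}$. Realize $V$ as polynomials of degree $J$ in a null vector $\zeta$, and put $\zeta_\pm=\frac12(\zeta_0\pm\zeta_1)$. For each harmonic polynomial $H_s(\zeta_\perp)$ of degree $s$, the helicity, the vectors

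$$w_n=\zeta_+^n\zeta_-^{N-n}H_s(\zeta_\perp),\qquad N=J-s,\qquad n=0,\dots,N,$$

span a subspace preserved by $G^R$. Since $Sw_n=(2n-N)w_n$, the gamma functions in (1.2) are diagonal in this basis. Write $\Lambda w_{n'}=\sum_n\Lambda_{nn'}w_n$ and $\gamma=s+\frac d2-1$. Then

$$\Lambda_{nn'}=(-1)^N(\Delta-1)_s\binom Nn\frac{(\gamma)_{n'}}{(\gamma)_n}(-\nu)_n(-\nu)_{N-n'}\;{}_4F_3\!\left(\begin{matrix}-n,\ n'-N,\ \gamma+\nu,\ 1-\gamma+\nu-N\\-N,\ 1+\nu-n,\ 1+\nu-N+n'\end{matrix};1\right),\tag{5.1}$$

where the series stops at order $\min(n,N-n')$ and the right-hand side is read as a polynomial in $\nu$. Every matrix element of $G^R$ is therefore a single product of gamma functions and a terminating series.

To prove (5.1), set $\zeta_0=1$ and $\xi=\zeta_+$, so that $w_n=\xi^n(1-\xi)^{N-n}H_s$. The vector with $|j|=s+t$ is $f_tH_s$, where $f_t={}_2F_1(-t,t+2\gamma-1;\gamma;\xi)$ is a Gegenbauer polynomial. Its eigenvalue is

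$$\lambda_{s+t}=\lambda_s\,(-1)^t\frac{(\gamma+\nu)_t}{(\gamma-\nu)_t},\qquad\lambda_s=(-1)^N(\Delta-1)_s(\gamma-\nu)_N.$$

Define three operators on polynomials:

$$U_1\,\xi^n=\frac{(\gamma)_n}{(\gamma-\nu)_n}\xi^n,\qquad U_2\,(1-\xi)^n=\frac{(\gamma+\nu)_n}{(\gamma)_n}(1-\xi)^n,\qquad(\Pi f)(\xi)=f(1-\xi).$$

The reflection formula for Jacobi polynomials gives

$$U_1f_t={}_2F_1(-t,t+2\gamma-1;\gamma-\nu;\xi)=(-1)^t\frac{(\gamma+\nu)_t}{(\gamma-\nu)_t}\,{}_2F_1(-t,t+2\gamma-1;\gamma+\nu;1-\xi).$$

The operator $\Pi U_2$ maps the last hypergeometric function back to $f_t$. Hence $\Lambda=\lambda_s\Pi U_2U_1$.

For $-\gamma<\nu<0$, $U_1f$ is the average of $f(b\xi)$ over the beta distribution with parameters $(\gamma,-\nu)$. The operator $U_2$ is the analogous average in the variable $1-\xi$, with parameters $(\gamma+\nu,-\nu)$. Expanding $1-b\xi=(1-\xi)+(1-b)\xi$, we find

$$U_1w_{n'}=\sum_l\binom{N-n'}{l-n'}\frac{(\gamma)_{n'}(-\nu)_{l-n'}}{(\gamma-\nu)_l}\,w_l,\qquad\Pi U_2w_l=\sum_n\binom l{N-n}\frac{(\gamma+\nu)_{N-l}(-\nu)_{l+n-N}}{(\gamma)_n}\,w_n .$$

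The product of these two matrices, summed over $N-l$, is (5.1). Both sides are polynomial in $\nu$, so the identity holds for all $\nu$.

The eigenvalues $\lambda_{s+t}$ are those of the rational $\mathfrak{sl}(2)$ R-matrix. The idea of a triangular factorization, and the appearance of a ${}_4F_3$, are familiar from that setting [14].

**Comparison with known cases.** For a scalar, (1.2) has the momentum dependence found in [1, 2]. It fixes the constant left open in [1] to be $\pi\Gamma(1-\Delta)/\Gamma(\Delta)$ for a unit-normalized operator.

For a vector with $s=0$ we have $S^2=1$, so $A\propto-i\omega+(\nu-ik)S$ and $B\propto-i\omega-(\nu+ik)S$. With $\lambda_0=\Delta-d+1$ and $\lambda_1=\Delta-1$, this gives

$$G^R_{\tau\tau}\propto\frac{\Gamma(p+\frac\nu2)\Gamma(q+\frac\nu2)}{\Gamma(p+1-\frac\nu2)\Gamma(q+1-\frac\nu2)}\Big[(\Delta-1)(k^2+\nu^2)-(d-1-\Delta)\omega^2\Big].\tag{5.2}$$

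This is Eq. (3.26) of [5] with $\omega_E=-i\omega$.

**Wightman function.** Return to general $V$. Let $\omega,k,\Delta$ be real with $\nu>\ell-1$, so that all poles of $G^R$ lie below the real frequency axis.

Conjugation by $e^{i\pi S}$ reverses the $S_\alpha$, which acts on $R$ as $y\to-y$. By (4.5), $\Lambda$ therefore connects only eigenvalues of $S$ that differ by an even integer. Put

$$F=\Gamma(h_L+ik_L)\,\Gamma(h_R-ik_R)\,e^{i\pi S/2}.$$

Applying the reflection formula to the two denominators in (1.2), we obtain

$$G^R=\frac{\pi^{d/2-2}\,\Gamma(\epsilon-\nu)}{2\Gamma(\Delta+\ell)}\,F\Lambda\,e^{i\pi\epsilon}\big[\cos\pi(S+ik)+\cos\pi(\nu+i\omega)\big]F^\dagger .$$

The matrix $e^{i\pi\epsilon}\cos\pi(S+ik)$ is hermitian and commutes with $\Lambda$, so it drops out of $G^R-G^{R\dagger}$. The imaginary part of $e^{i\pi\epsilon}\cos\pi(\nu+i\omega)$ is $\sin\pi(\epsilon-\nu)$ times $\sinh\pi\omega$ for bosons, or times $\cosh\pi\omega$ for fermions. The fluctuation–dissipation relation $G^R-G^{R\dagger}=i(1\mp e^{-2\pi\omega})G^>$ then gives, for either statistics,

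$$G^>(\omega,k)=\frac{\pi^{d/2-1}\,e^{\pi\omega}}{2\,\Gamma(\Delta+\ell)\,\Gamma(1+\nu-\epsilon)}\;F\Lambda F^\dagger.\tag{5.3}$$

By continuity this also holds for $\nu-\epsilon\in\mathbb Z_{\ge0}$. In particular it covers every component of the stress tensor in every $d\ge3$.

**Poles and pole-skipping.** For a matrix correlator, we call $(\omega,k)$ a *pole-skipping point* if the space of source–response pairs $\{(w,G^Rw)\}\subset V\oplus V$ has no unique limit there. For a scalar this is the usual $0/0$ condition. The definition is unaffected by contact terms.

**Corollary.** *Let $d\ge3$ and $2\Delta\notin\mathbb Z$. Let $m$ run over the eigenvalues of $S$, and let $n,n'\in\mathbb Z_{\geq0}$. The poles of $G^R$ are the lines*

$$\omega=\pm k-i(1+\nu-m+2n).\tag{5.4}$$

*At a generic point of a line the pole is simple. The rank of its residue is the number of pairs $(m,n)$ giving that line, with $m$ counted with multiplicity. The pole-skipping points are exactly*

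$$\omega=i(m-1-n-n'),\qquad k=\pm i(\nu+n-n').\tag{5.5}$$

*Proof.* We have $G^R=ACB$ with $C$ invertible and $A,B$ diagonal. In the variable $p$, $B$ has poles and $A$ has zeros. In the variable $q$, $A$ has poles and $B$ has zeros. Since $2\nu\notin\mathbb Z$, no line of poles is also a line of zeros. Together with the symmetry $m\to-m$ of the spectrum of $S$, this gives (5.4) and the ranks.

Suppose that $A$ and $B$ both have a pole or a zero at some point. Then either both have only poles, so that $(G^R)^{-1}$ is holomorphic, or both have only zeros, so that $G^R$ is holomorphic. In either case the limit is unique.

At any other point one of the two factors is holomorphic and invertible. The limit then fails to be unique exactly when some diagonal entry of the other factor has both a pole and a zero. For $B$ this happens at

$$p=-\tfrac12(1+\nu-m)-n,\qquad q=-\tfrac12(1-\nu-m)-n',$$

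which is (5.5) with the upper sign. The factor $A$ gives the lower sign. $\square$

The same proof applies within each helicity sector. For spin $J$ and $s=0$ there are thus $2t+2$ pole-skipping points at $\omega=i(J-1-t)$. The universal list obtained in [6] from the single component $\mathcal O_{\tau\cdots\tau}$ has $2\lfloor t/2\rfloor+2$ points for $t\le2J-2$.

A point can be missed in one component because a pole in one polarization hides the indeterminacy of another. For example, take $J=1$ at $\omega=-i$, $k=i(\nu+1)$. There the two entries of $B$ behave as $\delta q/\delta p$ and $1/\delta p$, and the component (5.2) shows only an ordinary pole.

## References

[1] S. Ohya, "A simple derivation of finite-temperature CFT correlators from the BTZ black hole," arXiv preprint (December 2013).

[2] S. Ohya, "Intertwining operator in thermal CFT$_d$," arXiv:1611.00763; "Conformal Ward–Takahashi identity at finite temperature," arXiv:1801.02902.

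[3] D. Birmingham, I. Sachs and S. N. Solodukhin, Phys. Rev. Lett. 88 (2002) 151301; S. Datta and J. R. David, "Higher spin quasinormal modes and one-loop determinants in the BTZ black hole," arXiv:1112.4619.

[4] F. M. Haehl, W. Reeves and M. Rozali, "Reparametrization modes, shadow operators, and quantum chaos in higher-dimensional CFTs," arXiv:1909.05847.

[5] Y. Ahn, V. Jahnke, H.-S. Jeong, K.-Y. Kim, K.-S. Lee and M. Nishida, "Pole-skipping of scalar and vector fields in hyperbolic space: conformal blocks and holography," arXiv:2006.00974.

[6] P. Gao and H. Liu, "Probing stringy horizons with pole-skipping in non-maximal chaotic systems," arXiv:2512.20700.

[7] V. K. Dobrev, G. Mack, V. B. Petkova, S. G. Petrova and I. T. Todorov, Lect. Notes Phys. 63 (1977); D. Karateev, P. Kravchuk and D. Simmons-Duffin, "Harmonic analysis and mean field theory," arXiv:1809.05111; C. Arends, F. Bang-Jensen and J. Frahm, "Explicit Hilbert spaces for the unitary dual of rank one orthogonal groups and applications" (2024).

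[8] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. 17 (1976) 303.

[9] I. M. Gelfand and M. L. Tsetlin, Dokl. Akad. Nauk SSSR 71 (1950) 1017.

[10] M. Riesz, Acta Math. 81 (1949) 1.

[11] R. Camporesi, Pacific J. Math. 179 (1997) 263.

[12] J. Mickelsson, Rep. Math. Phys. 4 (1973) 307.

[13] T. Branson, G. Ólafsson and B. Ørsted, J. Funct. Anal. 135 (1996) 163.

[14] S. E. Derkachov, "Factorization of the R-matrix. I," arXiv:math/0503396; V. V. Mangazeev, "On the Yang–Baxter equation for the six-vertex model," Nucl. Phys. B 882 (2014) 70.
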